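\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\At}{A_{tot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Limits of Gaudin Models and Lenard Chains:}\\[1mm]
{\Large\bf Which Gluing Patterns are Bihamiltonian}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
When the poles of the Gaudin Lax matrix collide, its spectral invariants tend to a commutative algebra labelled by a stable rational curve. Falqui and Musso found a Poisson pencil whose Lenard chains generate one such limit, that of the bending flows. Chervov, Falqui and Rybnikov conjectured that other limits also come from pencils. We decide the question for every stable curve and every simple Lie algebra. In rank at least two, a linear pencil generating the limit algebra exists if and only if every component of the curve carries a spin. For $sl(2)$ the exact condition is slightly weaker. When the condition holds we give the pencil explicitly. When it fails, no polynomial bivector of any degree generates the algebra, and we compute how many integrals the best linear pencil misses.
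\end{abstract}
\begin{flushleft}
AMS Classification numbers: 70H06, 37J35, 17B80, 53D17.
\end{flushleft}

\section{Introduction}

The classical homogeneous Gaudin model \cite{Ga} describes $N$ spins $A_1,\dots,A_N$, taking values in a simple Lie algebra $\g$. Up to Casimirs of the Lie--Poisson tensor $P$ of $\g^N$, its Hamiltonian is
\begin{equation}
H_G=\tfrac12\langle \At,\At\rangle,\qquad \At=A_1+\dots+A_N .
\end{equation}
For any distinct numbers $z_1,\dots,z_N$, the spectral invariants of
\begin{equation}\label{lax}
L(x)=\sum_{i=1}^N\frac{A_i}{x-z_i}
\end{equation}
are commuting integrals of $H_G$ \cite{Ju}. They are bihamiltonian for an $(N+1)$-dimensional space of compatible linear brackets, due to Reyman and Semenov-Tian-Shansky (RSTS) \cite{RSTS}.

A different family of integrals comes from the matrices $\lambda A_k+A_1+\dots+A_{k-1}$, $k=2,\dots,N$. For $su(2)$ it generates the bending flows of Kapovich and Millson \cite{KM}. Falqui and Musso \cite{FM} found a linear Poisson tensor $R$, compatible with $P$, which produces this family through the Lenard recursion of Gel'fand and Zakharevich (GZ) \cite{GZ}. They proved completeness for $\g=sl(r)$, and asked how $R$ is related to the RSTS brackets.

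It was later understood that the bending integrals are one limit among many. If the poles of (\ref{lax}) collide according to a \emph{gluing pattern} $T$, the algebra of integrals tends to an algebra $\cA(T)$ of the same size \cite{CFR1,CFR2}. The patterns are the points of the moduli space $\overline M_{0,N+1}$ of stable rational curves \cite{AFV,Ry}.

Chervov, Falqui and Rybnikov \cite[Sect.~2.2]{CFR2} observed that $R$ is a limit of RSTS tensors, and made a conjecture: for each of their patterns, some limit of RSTS tensors forms with $P$ a bihamiltonian (or multi-Hamiltonian) structure whose Lenard chains, possibly in a generalized sense, give the limit integrals. They checked this in examples. Yakimova \cite{Ya} has since treated the case of distinct poles for all simple $\g$, together with confluent limits in which the Lie algebra itself is contracted. We know of no general result for collisions that leave $P$ unchanged.

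This paper determines exactly which patterns admit such a description. We first attach to every pattern an explicit $(N+1)$-dimensional space of compatible tensors, which is a limit of RSTS spaces, and compute all its Lenard chains. They generate $\cA(T)$ whenever every component of the curve carries one of the $N$ spins. This proves the conjecture for the one-step patterns described in \cite[Sect.~2.1]{CFR2}, and contains the pencil of \cite{FM} as a special case.

We then show that for iterated patterns the conjecture can fail. We classify all affine tensors whose Lenard chains are integrals of $H_G$, and find that none of them does better than ours. Finally we exclude polynomial bivectors of arbitrary degree. The resulting criterion is Theorem~\ref{main}. The smallest counterexample has four spins, with $z_1\to z_2$ and $z_3\to z_4$.

Two ingredients have precedents. The products (\ref{circ}), the equations (\ref{os}) and their generic solution appear, in another normalization, in Odesskii and Sokolov \cite[Example 1.3]{OS}. Closely related equations describe Polishchuk's moduli of genus zero curves, in which components without marked points are contracted \cite{Po}. Lemma~\ref{tree} below is an elementary version of that description.

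\section{GZ analysis and gluing patterns}

\subsection{Notations and Conventions}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with adjoint group $G$ and Killing form $\langle\cdot,\cdot\rangle$. Let $p_1,\dots,p_\ell$ be homogeneous generators of the invariant polynomials, of degrees $2=d_1<d_2\le\dots\le d_\ell$, with $p_1(A)=\frac12\langle A,A\rangle$. Put
\[
\beta=\sum_\alpha d_\alpha=\tfrac12(\dim\g+\ell).
\]
We use two results of Kostant \cite{Ko}.
\begin{description}
\item[(K1)] The non-regular elements form a closed cone of codimension at least $2$ in $\g$.
\item[(K2)] If $A$ is regular, the gradients $\nabla p_\alpha(A)$ are a basis of its centralizer. Equivalently, the $dp_\alpha$ are independent at $A$, with common kernel $[A,\g]$.
\end{description}

The phase space is $M=\g^N$, with $N\ge2$. For $a\in\C^N$ we write $A(a)=\sum_i a_iA_i$. For $S\subset[N]=\{1,\dots,N\}$ we write $A_S=\sum_{i\in S}A_i$. A commutative product $*$ on $\C^N$ defines a linear bivector by
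\begin{equation}\label{br}
\{\langle\xi,A(a)\rangle,\langle\eta,A(b)\rangle\}=\langle[\xi,\eta],A(a*b)\rangle,\qquad \xi,\eta\in\g ,
\end{equation}
and this bivector is Poisson if $*$ is associative.

The componentwise product $ab$ gives $P$. The vector field $P\,dH=\{H,\cdot\}_P$ is $\dot A_i=[A_i,\nabla_iH]$, and the polynomial Casimirs of $P$ are generated by the $p_\alpha(A_i)$. Since $[A,\nabla p_\alpha(A)]=0$, formula (\ref{br}) shows:
\begin{equation}\label{ideal}
\text{if $\C v$ is an ideal for $*$, then each $p_\alpha(A(v))$ is a Casimir of (\ref{br}).}
\end{equation}

Let $Q$ be any polynomial bivector on $M$. A \emph{Lenard chain} is a sequence of polynomials $H_0,H_1,\dots$ such that
\begin{equation}
P\,dH_0=0,\qquad P\,dH_{k+1}=Q\,dH_k\quad(k\ge0).
\end{equation}
Equivalently, $\sum_k t^kH_k$ is a formal Casimir of $P-tQ$. These are the anchored chains of \cite{GZ,FM}. The \emph{GZ algebra} $Z(Q)$ is generated by the members of all chains. It is commutative for $P$, because any two chains satisfy
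\[
\{H_k,H'_l\}_P=\{H_{k-1},H'_{l+1}\}_P=\dots=\{H_0,H'_{k+l}\}_P=0 .
\]

\subsection{Gluing Patterns and their Integrals}

A \emph{gluing pattern} $T$ consists of a tree and a set of positions.
\begin{description}
\item[a)] The tree is a family of nonempty subsets of $[N]$, any two of which are nested or disjoint. It contains $[N]$ (the \emph{root}) and the singletons (the \emph{leaves}). Members with at least two elements are called \emph{vertices}. The \emph{children} of a vertex $S$ are the maximal members strictly contained in $S$. They partition $S$, and their number is $m_S\ge2$.
\item[b)] Each child $I$ of a vertex has a position $z_I\in\C$. Children of the same vertex have distinct positions.
\end{description}
Up to an affine change of positions at each vertex, this is a stable rational curve with one component for each vertex. Its marked points are the $N$ spins and the point $\infty$ of the root.

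For $i\in S$, let $z_i^S$ be the position of the child of $S$ containing $i$. Let $S(j)$ be the parent of the leaf $\{j\}$, and put $z_j=z_{\{j\}}$. We call a vertex \emph{marked} if it is of the form $S(j)$, that is, if its component carries a spin.

Let $u_S(x)\in\C^N$ have components $1/(x-z^S_i)$ for $i\in S$, and $0$ otherwise. The Lax matrix of the vertex $S$ is
\begin{equation}
L_S(x)=A(u_S(x))=\sum_{I\text{ child of }S}\frac{A_I}{x-z_I}.
\end{equation}
For a set $\Sigma$ of vertices, let $\cA_\Sigma(T)$ be the algebra generated by the Casimirs of $P$ and all values $p_\alpha(L_S(x))$ with $S\in\Sigma$. Taking all vertices gives the limit Gaudin algebra $\cA(T)$ of \cite{CFR2}. Taking the marked vertices gives a subalgebra $\cA^\circ(T)$.

We now fix generators. Put $B_S(x)=L_S(x)\prod_I(x-z_I)$. Then $p_\alpha(B_S(x))$ is a polynomial in $x$ of degree $d_\alpha(m_S-1)$. Its leading coefficient is $p_\alpha(A_S)$, and its value at $z_I$ is a nonzero multiple of $p_\alpha(A_I)$. It is determined by these data and by its values at $d_\alpha(m_S-1)-m_S\ge0$ further points, which we choose once and for all.

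We call these further values the \emph{inner generators} at $S$. There are $(m_S-1)\beta-m_S\ell$ of them. The functions $p_\alpha(A_I)$, $I\in T$, are the \emph{edge generators}.

\begin{lemma}\label{sub}
There is a dense open set $M_T\subset M$ on which all $A_I$, $I\in T$, are regular, and on which the following holds. The components of $\At$, together with all generators other than the $p_\alpha(\At)$, have independent differentials. In particular $\cA(T)$ is a polynomial algebra on its $(N-1)\beta+\ell$ generators.
\end{lemma}
The last assertion is known, see \cite{CFR1,Ry}. We shall need the pointwise statement, and prove the Lemma in Appendix A.

The algebra $\cA^\circ(T)$ is generated by a subset of the generators. We call the remaining ones \emph{missing}. They are the inner generators at unmarked vertices, and the edge generators of those unmarked vertices that have no marked parent. Let $e(T)$ be the number of vertices of the latter kind; it counts the root if the root is unmarked. The number of missing generators is
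\begin{equation}\label{def}
\delta(T)=\ell\,e(T)+\sum_{S\text{ unmarked}}\big((m_S-1)\beta-m_S\ell\big).
\end{equation}
A term of the sum vanishes only if $m_S=2$ and all $d_\alpha=2$. Hence $\delta(T)=0$ means the following.
\begin{itemize}
\item If $\ell\ge2$: every vertex is marked.
\item If $\g=sl(2)$: every unmarked vertex has exactly two children and has a marked parent.
\end{itemize}

\section{The limit pencils}

\subsection{The limit Poisson tensors}

Given numbers $c_{ij}$, $i\ne j$, let $Q_c$ be the bivector (\ref{br}) of the product
\begin{equation}\label{circ}
(a\circ b)_i=\sum_{j\ne i}c_{ij}(a_i-a_j)(b_i-b_j).
\end{equation}
Constant vectors annihilate this product, so the components of $\At$ are Casimirs of $Q_c$. For a pattern $T$ and a vector $q\in\C^N$, we define $Q_{T,q}=Q_c$ by
\begin{equation}\label{cT}
c_{ij}=\frac{q_j}{z_i^{S(j)}-z_j}\quad\text{if } i\in S(j)\setminus\{j\},\qquad c_{ij}=0\quad\text{otherwise}.
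\end{equation}
The tensors $Q_{T,q}+\lambda P$ form a linear space $\cR(T)$ of dimension $N+1$.

Let us recall the RSTS space attached to distinct poles $z_i$. Put $\pi(x)=\prod_i(x-z_i)$ and $B(x)=\pi(x)L(x)$. The space consists of the brackets
\begin{equation}\label{rsts}
\{\langle\xi,B(x)\rangle,\langle\eta,B(y)\rangle\}
=\Big\langle[\xi,\eta],\frac{\varphi(y)B(x)-\varphi(x)B(y)}{y-x}\Big\rangle,
\end{equation}
where $\varphi$ is a polynomial of degree at most $N$. Up to sign, the monomials $\varphi=x^l$ give the tensors $\Pi_l$ of \cite{FM} for the homogeneous model.

\begin{prop}\label{limit}
\emph{(i)} If $T$ has one vertex, $\cR(T)$ is the RSTS space. For every $T$, $\cR(T)$ is a limit of RSTS spaces and consists of mutually compatible Poisson tensors.

\noindent\emph{(ii)} For every vertex $S$ and every $b\in\C^N$, the product of $Q_{T,q}$ satisfies
\begin{equation}\label{key}
u_S(x)\circ b-f_S(x)\,u_S(x)\,b=-\Big(\sum_jf_{S,j}(x)\,b_j\Big)u_S(x),\qquad f_S=\sum_jf_{S,j}.
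\end{equation}
Here $f_{S,j}(x)=q_j/(x-z_j)$ if $S(j)=S$, and $f_{S,j}$ is a constant otherwise.
\end{prop}

\pf Suppose first that $T$ has one vertex. Then $u_i(x)=1/(x-z_i)$ and $c_{ij}(u_i-u_j)=q_ju_iu_j$. Therefore
\[
(u\circ b)_i=u_i\sum_jq_ju_j(b_i-b_j),
\]
which is (\ref{key}) with $f(x)=\sum_jq_j/(x-z_j)$. Taking $b=u(y)$ and using $u(x)u(y)=(u(x)-u(y))/(y-x)$, we obtain
\[
u(x)\circ u(y)=\frac{f(y)u(x)-f(x)u(y)}{y-x}.
\]
So $Q_{T,q}+\lambda P$ is the bracket (\ref{rsts}) with $\varphi=\pi\cdot(f+\lambda)$, which is an arbitrary polynomial of degree at most $N$.

If all $q_j\neq0$ and $\lambda$ is generic, the equation $f(x)=\lambda$ has $N$ distinct roots $x_k$. The vectors $u(x_k)$ form a basis, by Cauchy's determinant. By (\ref{key}), each of them spans an ideal for $a\circ b-\lambda ab$. This product is thus a direct sum of one-dimensional algebras, and is associative. By continuity it is associative for all $q$ and $\lambda$.

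Now let $T$ be arbitrary, and let $n_S$ be the number of vertices strictly containing $S$. Consider the one-vertex data
\[
z_i(\eps)=\sum_{S\ni i}\eps^{n_S}z_i^S,\qquad q_j(\eps)=\eps^{n_{S(j)}}q_j ,
\]
where the sum runs over vertices. If $U$ is the smallest vertex containing two indices $i\ne j$, then
\[
z_i(\eps)-z_j(\eps)=\eps^{n_U}\big(z_i^U-z_j^U+O(\eps)\big).
\]
We have $U\supset S(j)$, with equality exactly when $i\in S(j)$. Hence $q_j(\eps)/(z_i(\eps)-z_j(\eps))$ tends to (\ref{cT}) as $\eps\to0$. This proves (i).

For (ii), choose $i\in S$ and put $x(\eps)=\sum_{U\supsetneq S}\eps^{n_U}z_i^U+\eps^{n_S}x$. The same comparison of orders gives
\[
\frac{\eps^{n_S}}{x(\eps)-z_k(\eps)}\longrightarrow u_S(x)_k,\qquad
\frac{q_j(\eps)}{x(\eps)-z_j(\eps)}\longrightarrow
\begin{cases}
q_j/(x-z_j)& S(j)=S,\\
0& S(j)\subsetneq S,\\
c_{ij}& j\notin S.
\end{cases}
\]
Multiplying the one-vertex identity at $x(\eps)$ by $\eps^{n_S}$ and passing to the limit gives (\ref{key}). \qed

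For all but finitely many $\lambda$, the product $a\circ b-\lambda ab$ has a nondegenerate trace form, so it is isomorphic to the componentwise one. The generic member of $\cR(T)$ is therefore a semisimple Lie--Poisson tensor, as predicted in \cite{CFR2}.

\subsection{The Lenard Chains}

Put $\Sigma(q)=\{S(j):q_j\ne0\}$. For $\rho\in\C^N$, let $P_\rho$ be the tensor of the product $\rho ab$. We call $\rho$ \emph{admissible} if it is constant on each $S\in\Sigma(q)$. Equivalently, $c_{ij}(\rho_i-\rho_j)=0$ for all $i\ne j$.

\begin{prop}\label{chains}
If $\rho$ is admissible, then $Q=Q_{T,q}+P_\rho$ is a Poisson tensor compatible with $P$, and
\[
Z(Q)=\cA_{\Sigma(q)}(T).
\]
In particular $Z(Q)=\cA^\circ(T)$ if no $q_j$ vanishes.
\end{prop}

\pf The level sets of $\rho$ split $\C^N$ into a direct sum of ideals for $\circ$. On each of them $\rho$ is a scalar, so the first assertion follows from Proposition~\ref{limit}.

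For each $j$ we construct a vector $v_j(t)=e_j+O(t)$ in $\C^N[[t]]$ that spans an ideal for the product of $P-tQ$. If $q_j=0$, then $c_{ij}=0$ for all $i$, and we take $v_j=e_j$. If $q_j\neq0$, put $S=S(j)$. The function $f_S$ has a simple pole at $z_j$, so the equation $t(f_S(x)+\rho_j)=1$ has a formal solution
\[
x_j(t)=z_j+q_jt+O(t^2).
\]
We take $v_j(t)=(x_j(t)-z_j)\,u_S(x_j(t))$. It spans an ideal by (\ref{key}), since $\rho$ equals $\rho_j$ on its support.

By (\ref{ideal}), the series
\[
C_{\alpha j}(t)=p_\alpha(A(v_j(t)))=p_\alpha(A_j)+O(t)
\]
are formal Casimirs of $P-tQ$. Let $H(t)$ be any formal Casimir. Its constant term is a polynomial in the $p_\alpha(A_j)$. Subtract the same polynomial in the $C_{\alpha j}(t)$, divide by $t$, and repeat. This shows that $Z(Q)$ is generated by the coefficients of the $C_{\alpha j}(t)$.

If $q_j=0$, we obtain only $p_\alpha(A_j)$. If $q_j\ne0$, then $t\mapsto x_j(t)-z_j$ is an invertible change of formal parameter. The coefficients of $C_{\alpha j}(t)$ then have the same span as the Taylor coefficients at $z_j$ of $(x-z_j)^{d_\alpha}p_\alpha(L_S(x))$. This is a rational function of $x$, so that span is the span of its values. \qed

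\noindent{\bf Remark 1.} Finite chains suffice here. The Casimirs of $P-tQ$ of a given degree in $A$ form the kernel of a matrix over $\C[t]$. This kernel has a basis over $\C((t))$ that is polynomial in $t$. So $Z(Q)$ is generated by chains that begin with a Casimir of $P$ and end with a Casimir of $Q$.

\medskip
\noindent{\bf Remark 2.} By (\ref{ideal}) and (\ref{key}), the function $H=p_\alpha(L_S(x))$ satisfies
\[
Q_{T,q}\,dH=f_S(x)\,P\,dH
\]
at \emph{every} vertex $S$. In this weak sense all the limit integrals are bihamiltonian, for every pattern.

At an unmarked vertex, however, all $f_{S,j}$ are constant. Taking residues in (\ref{key}) shows that the same relation then holds for every $G$-invariant function of the sums $A_I$, where $I$ runs over the children of $S$. So the relation does not single out the spectral invariants of $L_S$.

\subsection{Complete integrability}

For a one-vertex pattern, $\cA(T)$ is a GZ algebra and hence commutative. The limits in the proof of Proposition~\ref{limit} recover from this the known commutativity of $\cA(T)$ for all $T$.

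Suppose that $\delta(T)=0$ and that no $q_j$ vanishes. Then $Z(Q_{T,q})=\cA(T)$. By the theorem of Mishchenko and Fomenko \cite{MF}, the $p_\alpha$ extend to $\beta$ independent commuting polynomials on $\g$. Evaluate these at $\At$ and add them to $\cA(T)$, whose elements are $G$-invariant. By Lemma~\ref{sub} we obtain
\[
N\beta=\tfrac12(\dim M+N\ell)
\]
independent commuting functions. This is complete integrability on the generic symplectic leaves of $P$.

The bending flows correspond to the vertices $S_k=\{1,\dots,k\}$, $k=2,\dots,N$. Place the child $\{1,\dots,k-1\}$ of $S_k$ at $0$ and the leaf $\{k\}$ at $1$. For $q=(0,1,\dots,1)$, formula (\ref{cT}) gives $c_{ij}=-1$ if $i<j$, and $c_{ij}=0$ if $i>j$. The product of $Q_{T,q}+(N-1)P$ is then
\[
e_i*e_j=e_{\min(i,j)}\quad(i\ne j),\qquad e_i*e_i=(i-1)e_i-\sum_{k<i}e_k .
\]
This is the tensor $R$ of \cite{FM}. Thus $R$ belongs to an $(N+1)$-dimensional space of compatible tensors, lying on the boundary of the family of RSTS spaces. Since $\Sigma(q)$ contains every vertex, $Z(R)=\cA(T)$ for every simple $\g$.

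\section{The obstructions}

\subsection{Affine tensors}

We call a tensor \emph{affine} if its coefficients have degree at most one. No symmetry is assumed.

\begin{prop}\label{affine}
Let $Q$ be an affine Poisson tensor compatible with $P$, and suppose that $Z(Q)$ commutes with $H_G$. Then $Q=Q_{T,q}+P_\rho$ for some pattern $T$, some $q$ and some admissible $\rho$.

If $Z(Q)$ commutes with $\cA(T)$ for a given pattern $T$, then this pattern can be used, and $Z(Q)\subset\cA^\circ(T)$.
\end{prop}

\pf By Whitehead's lemma, $H^2(\g^N,\g^N)=H^2(\g^N,\C)=0$. Hence there is a formal affine change of coordinates $\psi_t=\mathrm{id}+tX+O(t^2)$ whose pull-back carries the bracket $P$ to $P-tQ$. At first order,
\begin{equation}\label{cob}
\{F,F'\}_Q=\{XF,F'\}_P+\{F,XF'\}_P-X\{F,F'\}_P .
\end{equation}
For every Casimir $K$ of $P$, the series $K\circ\psi_t$ gives a Lenard chain $K,XK,\dots$. Write
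\[
XA_j=\sigma_j+\sum_iX_{ji}A_i,\qquad \sigma_j\in\g,\quad X_{ji}\in\mathrm{End}\,\g .
\]

\emph{Step 1: $X$ can be chosen $G$-invariant.} A function $F$ commutes with $H_G$ if and only if
\begin{equation}\label{comm}
\sum_k\langle[\At,A_k],\nabla_kF\rangle=0 .
\end{equation}
Apply this to $F=Xp_1(A_j)=\langle A_j,XA_j\rangle$. Set $A_j=A$, set $A_i=B$ for one index $i\neq j$, and set the other spins to zero. The terms linear in $A$ give $\langle[B,A],\sigma_j+X_{ji}B\rangle=0$. Hence $\sigma_j=0$ and $[B,X_{ji}B]=0$ for all $B$.

By (K2), $X_{ji}B=\sum_\alpha\gamma_\alpha(B)\nabla p_\alpha(B)$ on the regular set. The $\gamma_\alpha$ are regular functions there, homogeneous of degree $2-d_\alpha$. By (K1) they extend to polynomials. So $\gamma_1$ is constant and the others vanish, that is, $X_{ji}$ is a scalar for $i\ne j$.

It follows that $Xp_\alpha(A_j)$ is the sum of a $G$-invariant function and a function $F(A_j)$. The first summand commutes with $H_G$, hence so does the second. For fixed $A_j$ the total spin $\At$ is arbitrary, so (\ref{comm}) gives $[A_j,\nabla F]=0$. Thus $F$ is invariant too, and $X$ maps Casimirs to $G$-invariant functions.

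Let $\bar X$ be the average of $X$ over a maximal compact subgroup of $G$. Then $X-\bar X$ annihilates all Casimirs. By a theorem of Dixmier \cite{Di}, a polynomial vector field on a semisimple Lie algebra that annihilates the invariants has the form $\dot A=[A,\phi(A)]$, with $\phi$ polynomial. Since $X-\bar X$ is linear, $\phi$ can be taken constant. So $X-\bar X$ is Hamiltonian and does not contribute to (\ref{cob}). We replace $X$ by $\bar X$.

\emph{Step 2: the form of $Q$.} By Schur's lemma we can now write
\[
XA_j=\Big(\rho_j+\sum_{k\neq j}c_{jk}\Big)A_j-\sum_{i\ne j}c_{ij}A_i .
\]
Then $XA(a)=A(Wa)$, where $(Wa)_i=\rho_ia_i+\sum_{j\neq i}c_{ij}(a_i-a_j)$. By (\ref{cob}), $Q$ is the tensor of the product
\[
(Wa)b+a(Wb)-W(ab)=a\circ b+\rho ab .
\]
That is, $Q=Q_c+P_\rho$.

Consider the chain $H_0,H_1,H_2,\dots$ that starts with $H_0=p_1(A_j)$. Up to a Casimir we have $H_1=-\Gamma_j$, where
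\[
\Gamma_j=\sum_{i\ne j}c_{ij}\Omega_{ij},\qquad \Omega_{ij}=\langle A_i,A_j\rangle .
\]
The field $Q\,dH_1=P\,dH_2$ is $G$-invariant. By averaging it has an invariant Hamiltonian, so it preserves $\At$. The field $Q_c\,dH_1$ preserves $\At$ as well, hence so does $P_\rho\,dH_1$. This reads $\sum_{i\neq j}c_{ij}(\rho_i-\rho_j)[A_i,A_j]=0$. Therefore
\begin{equation}\label{adm}
c_{ij}(\rho_i-\rho_j)=0\qquad(i\ne j).
\end{equation}

\emph{Step 3: the pattern.} For distinct $i,j,k$ we have
\[
\{\Omega_{ki},\Omega_{kj}\}_P=\Omega_{kij}:=\langle A_k,[A_i,A_j]\rangle .
\]
The $\Omega_{kij}$ are skew in their indices, and linearly independent for distinct sets $\{i,j,k\}$. The $\Omega$'s of disjoint pairs commute. Since $\Gamma_i,\Gamma_j\in Z(Q)$,
\[
0=\{\Gamma_i,\Gamma_j\}_P=\sum_{k\ne i,j}(c_{ki}c_{kj}-c_{ki}c_{ij}-c_{kj}c_{ji})\,\Omega_{kij}.
\]
Hence
\begin{equation}\label{os}
c_{ki}c_{kj}=c_{ki}c_{ij}+c_{kj}c_{ji}\qquad\text{for all distinct }i,j,k .
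\end{equation}
By Lemma~\ref{tree} of Appendix B, $c$ has the form (\ref{cT}). By (\ref{adm}), $\rho$ is admissible. This proves the first assertion.

Suppose now that $Z(Q)$ commutes with a given $\cA(T)$. This algebra contains $H_G$, so Steps 1 and 2 apply. Fix $j$, and put $k_i=1/(z_i^{S(j)}-z_j)$ for $i\in S(j)\setminus\{j\}$ and $k_i=0$ otherwise. The residue of $p_1(L_{S(j)}(x))$ at $z_j$ is $-\sum_{i\ne j}k_i\Omega_{ij}$. It commutes with $\Gamma_j$, so
\[
\sum_{i<i',\ i,i'\neq j}(c_{ij}k_{i'}-c_{i'j}k_i)\,\Omega_{jii'}=0 .
\]
Since the vector $(k_i)$ is nonzero, $c_{ij}=q_jk_i$ for some number $q_j$. This is (\ref{cT}) for the given $T$. Proposition~\ref{chains} now gives $Z(Q)\subset\cA^\circ(T)$. \qed

\subsection{Tensors of arbitrary degree}

The next statement uses neither the Jacobi identity nor compatibility with $P$.

\begin{prop}\label{poly}
If $Q$ is a polynomial bivector with $Z(Q)=\cA(T)$, then $\delta(T)=0$.
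\end{prop}

\pf Suppose that missing generators exist. Let $F_1,\dots,F_n$ be the generators that are not Casimirs. By Lemma~\ref{sub} and (K2), the fields $P\,dF_k$ are independent on $M_T$.

Every $F\in\cA(T)$ is a polynomial in members of Lenard chains, and these members lie in $\cA(T)$. So there are unique polynomials $E_k(F)$ on $M$ such that
\begin{equation}\label{Ek}
Q\,dF=\sum_kE_k(F)\,P\,dF_k .
\end{equation}
Each $E_k$ is a derivation from $\cA(T)$ to $\C[M]$. Along a chain, $E_k(H_l)=\partial H_{l+1}/\partial F_k$, where the derivative is taken in the polynomial algebra $\cA(T)$.

\medskip
\emph{Claim. If $F_k$ is missing and $F$ is a generator that is not missing, then $E_k(F)$ vanishes at the origin of $M$.}

\medskip
Assume the Claim. Let $\mathcal B$ be the set of $H\in\cA(T)$ such that $(\partial H/\partial F_k)(0)=0$ for every missing $F_k$. It is a subalgebra, and it contains the Casimirs. If a member $H_l$ of a chain lies in $\mathcal B$, then for every missing $F_k$
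\[
\frac{\partial H_{l+1}}{\partial F_k}(0)=\sum_{F}\frac{\partial H_l}{\partial F}(0)\,E_k(F)(0)=0 .
\]
Here $F$ runs over all generators, and each term has a vanishing factor. By induction $Z(Q)\subset\mathcal B$. But $\mathcal B$ contains no missing generator, which contradicts $Z(Q)=\cA(T)$.

We turn to the Claim. By linearity we may take $F=p_\alpha(L_S(x))$, with $S$ marked. Since $d_\alpha\ge2$, the differential $dF$ vanishes on the linear subspace
\[
\Lambda=\{A\in M:\ L_S(x)=0\}.
\]
So the right-hand side of (\ref{Ek}) vanishes on $\Lambda$. Suppose that at a point of $\Lambda$ we have a tangent vector $Y$ such that
\begin{equation}\label{Y}
Y=([A_i,\xi_i])_{i=1}^N,\qquad Y(F_k)=1,\qquad Y(F_{k'})=0\quad(k'\ne k).
\end{equation}
The pairing of $P\,dF_{k'}$ with $(\xi_i)$ equals $-Y(F_{k'})$. Pairing (\ref{Ek}) with $(\xi_i)$ therefore gives $E_k(F)=0$ at that point. It is enough to find $Y$ on a dense subset of $\Lambda$, for then $E_k(F)$ vanishes on all of $\Lambda$, including the origin.

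The generator $F_k$ is an inner or edge generator of an unmarked vertex. Let $\mathcal K$ be the maximal connected set of unmarked vertices containing that vertex, and let $U$ be its largest member. Let $I_1,\dots,I_m$ be the children of members of $\mathcal K$ that do not lie in $\mathcal K$. They are marked vertices, and they partition $U$. Regarding them as leaves makes $\mathcal K$ a pattern $T'$ for the $m$ spins $A_{I_1},\dots,A_{I_m}$. The generators of $T'$ are generators of $T$, and $F_k$ is one of them.

The vector $u_S(x)$ is not a combination of the indicator vectors of $I_1,\dots,I_m$. Indeed, if $S\not\subset U$, its support is not contained in $U$. If $S\subset U$, then $S$ lies in some $I_s$ because it is marked, and $u_S(x)$ takes different values on different children of $S$. Hence the linear map
\[
\Lambda\to\g^m,\qquad A\mapsto(A_{I_1},\dots,A_{I_m}),
\]
is onto. A dense open subset of $\Lambda$ is therefore mapped into $M_{T'}$.

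At a point of this subset, Lemma~\ref{sub} provides variations $\dot A_{I_s}$ for which $\dot F_k=1$ and all other generators of $T'$ are stationary. If $U$ is not the root of $T$, it has a marked parent. Then $F_k$ is not one of the $p_\alpha(A_U)$, and the Lemma allows us to require $\dot A_U=0$ as well.

The $p_\alpha(A_{I_s})$ are not missing, so they are stationary. By (K2), $\dot A_{I_s}=[A_{I_s},\eta_s]$ for some $\eta_s\in\g$. Put $\xi_i=\eta_s$ for $i\in I_s$, and $\xi_i=0$ for $i\notin U$. The resulting vector $Y$ induces the chosen variations $\dot A_{I_s}$.

It remains to check the generators of $T$ that are not generators of $T'$. Those attached to members of $T$ inside some $I_s$ are invariant functions of the spins in $I_s$, so $Y$ annihilates them. Those attached to members not contained in $U$ depend on the spins in $U$ only through $A_U$, so $Y$ annihilates them too. This proves (\ref{Y}). \qed

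\subsection{The criterion}

\begin{theorem}\label{main}
Let $\g$ be a complex simple Lie algebra and $T$ a gluing pattern. The following conditions are equivalent.
\begin{description}
\item[a)] $\delta(T)=0$. For $\ell\ge2$, this means that every vertex is marked. For $\g=sl(2)$, it means that every unmarked vertex has exactly two children and has a marked parent.
\item[b)] $Z(Q)=\cA(T)$ for some linear Poisson tensor $Q$ that is compatible with $P$ and is a limit of RSTS tensors.
\item[c)] $Z(Q)=\cA(T)$ for some polynomial bivector $Q$.
\item[d)] There is a family of affine Poisson tensors, each compatible with $P$, whose GZ algebras commute with $\cA(T)$ and together contain $(N-1)\beta+\ell$ independent functions.
\end{description}
For every $T$, the largest number of independent functions obtainable from a family as in \emph{d)} is exactly $(N-1)\beta+\ell-\delta(T)$. It is attained by the single tensor $Q_{T,q}$ with all $q_j\ne0$.
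\end{theorem}

\pf By Propositions \ref{limit} and \ref{chains}, if all $q_j\neq0$ then $Q_{T,q}$ is a limit of RSTS tensors, is compatible with $P$, and has GZ algebra $\cA^\circ(T)$. So a) implies b). Clearly b) implies c) and d). Proposition~\ref{poly} shows that c) implies a).

By Proposition~\ref{affine}, every GZ algebra allowed in d) lies in $\cA^\circ(T)$. By Lemma~\ref{sub}, this algebra has transcendence degree $(N-1)\beta+\ell-\delta(T)$. This proves the last statement, and shows that d) implies a). \qed

Some examples illustrate the criterion.
\begin{description}
\item[1)] In a one-step pattern of \cite[Sect.~2.1]{CFR2}, $k\ge1$ poles stay fixed and the others collide. Both vertices are marked, so the conjecture holds.
\item[2)] For $N=4$ and vertices $\{1,2\}$, $\{3,4\}$, $[4]$, the root is unmarked. Here $\delta(T)=\beta-\ell$, the number of positive roots. The conjecture fails for every $\g$.
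\item[3)] Add to the previous pattern a fifth spin, as a child of a new root. Now $H_G\in\cA^\circ(T)$ and $\delta(T)=\beta-2\ell$. For $sl(r)$ this equals $\frac12(r-1)(r-2)$. This pattern satisfies the criterion for $sl(2)$ and for no other simple Lie algebra.
\item[4)] Binary trees correspond to bending flows along the diagonals of a triangulated polygon. A binary tree with all vertices marked is a chain of nested subsets. So for $\ell\ge2$, among the $(2N-3)!!$ binary trees, only the $N!/2$ relabellings of the tree of \cite{FM} satisfy the criterion.
\end{description}

\section{Summary of the Results}

We attached to every stable rational curve a space $\cR(T)$ of $N+1$ compatible linear Poisson tensors on $\g^N$, and computed their Lenard chains for every simple $\g$. The RSTS brackets belong to the smooth curves, and the Falqui--Musso tensor belongs to one maximally degenerate curve.

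The chains reach exactly the Lax matrices of the components that carry a spin. This proves the Chervov--Falqui--Rybnikov conjecture for all one-step patterns, and for all iterated patterns with $\delta(T)=0$. For every other pattern the conjecture is false in the GZ sense, even if several affine tensors or one bivector of higher degree are allowed. The weak relation of Remark~2 still holds for those patterns.

Two questions are not settled here. When $\delta(T)>0$, we have not excluded a nonlinear pencil whose GZ algebra differs from $\cA(T)$ but still contains $(N-1)\beta+\ell$ independent elements of it. We have also not considered tensors with poles.

\appendix
\section*{Appendix A}

We prove Lemma~\ref{sub}. Fix a vertex $S$ and put $m=m_S$. The map $(A_I)_I\mapsto B_S$ identifies $\g^m$ with the sections of $\g\otimes\cO(m-1)$ on $\mathbb P^1$. The value of $B_S$ at $\infty$ is $A_S$, and its value at $z_I$ is a nonzero multiple of $A_I$.

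Let $M_T$ be the set where every $B_S$ is regular at every point of $\mathbb P^1$. For fixed $x$, the linear map $A\mapsto B_S(x)$ is onto $\g$. By (K1), the points of $M$ at which $B_S(x)$ is not regular have codimension at least $2$. Their union over $x\in\mathbb P^1$ is closed, of codimension at least $1$. So $M_T$ is open and dense.

At a point of $M_T$, by (K2), the differentials $dp_\alpha$ give an exact sequence of vector bundles
\[
0\to \mathcal E\to\g\otimes\cO(m-1)\to\bigoplus_\alpha\cO\big(d_\alpha(m-1)\big)\to0 .
\]
Here $\mathcal E$ is the image of $\mathrm{ad}\,B_S:\g\otimes\cO\to\g\otimes\cO(m-1)$. It is a quotient of a trivial bundle, so $H^1(\mathcal E(-1))=0$. The induced map on sections vanishing at $\infty$ is therefore onto.

Consequently, whatever the variation $\dot A_S$ is, we can choose variations $\dot A_I$ with sum $\dot A_S$ so that the inner generators at $S$ and the $p_\alpha(A_I)$ have prescribed variations. Start from an arbitrary $\dot A_{tot}$ and apply this at each vertex, going from the root to the leaves. This proves the independence statement. Since $\At$ is regular, (K2) shows that all the generators, including the $p_\alpha(\At)$, are independent.

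Finally, let $V$ be the number of vertices. Then $\sum_Sm_S=N+V-1$ and $\sum_S(m_S-1)=N-1$. The number of generators is
\[
\ell(N+V)+(N-1)\beta-\ell(N+V-1)=(N-1)\beta+\ell .
\]
\qed

\section*{Appendix B}

\begin{lemma}\label{tree}
Every solution of (\ref{os}) has the form (\ref{cT}) for some $T$ and $q$.
\end{lemma}

\pf Let $J$ be the set of indices $j$ such that some $c_{ij}$ is nonzero. For $j\in J$, put $U_j=\{j\}\cup\{i:c_{ij}\ne0\}$. Define $\zeta_j:U_j\to\C$ by $\zeta_j(j)=0$ and $\zeta_j(i)=1/c_{ij}$. For distinct $i,j\in J$ there are three cases, up to exchanging $i$ and $j$.
\begin{description}
\item[a)] $c_{ij}=c_{ji}=0$. Then (\ref{os}) gives $c_{ki}c_{kj}=0$, so $U_i\cap U_j=\emptyset$.
\item[b)] $c_{ij}\ne0=c_{ji}$. Then (\ref{os}) gives $c_{ki}(c_{kj}-c_{ij})=0$, so $U_i$ lies in a single fibre of $\zeta_j$.
\item[c)] $c_{ij}c_{ji}\ne0$. Then (\ref{os}) shows that $c_{ki}=0$ if and only if $c_{kj}=0$, so $U_i=U_j$. Dividing (\ref{os}) by $c_{ki}c_{kj}$ gives
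\[
c_{ij}\zeta_j(k)+c_{ji}\zeta_i(k)=1 ,
\]
and this also holds for $k=i$ and $k=j$. So $\zeta_i$ and $\zeta_j$ differ by an invertible affine map of $\C$.
\end{description}
Let $T$ consist of $[N]$, the singletons, the sets $U_j$ and the fibres of the maps $\zeta_j$. By a)--c), any two members are nested or disjoint, and any member strictly contained in $U_j$ lies in a fibre of $\zeta_j$. So the children of $U_j$ are these fibres. One of them is $\{j\}$, whence $S(j)=U_j$.

At a vertex of the form $U_j$, choose one $i\in J$ with $U_i=U_j$, and take the values of $\zeta_i$ as positions. By c), there is $q_j\neq0$ with $z^{U_j}_k-z_j=q_j\zeta_j(k)$ for all $k\in U_j$. At the remaining vertices choose any distinct positions, and put $q_j=0$ for $j\notin J$. Then (\ref{cT}) holds. \qed

\end{document}
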